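# Reentrant transition from a paramagnetic Anderson insulator to a local-moment insulator via an interaction-induced metal: Exact Hartree-Fock-Anderson phase diagram on the Bethe lattice of large connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartree-Fock simulations suggest that repulsion can turn an Anderson insulator into a metal and then into a second, spin-polarized insulator. Rigorous work on the same equations has so far established localization only. Here we prove the insulator-metal-insulator sequence for the fully self-consistent theory on the Bethe lattice of large connectivity, at any positive temperature $T$ below half the disorder strength $W$. For box disorder with $W_c<W<2W_c$, the critical interactions in the large-connectivity limit are $U_{c1}=4T(W/W_c-1)$ and $U_{c2}=4T$. The spectrum at the Fermi energy is purely absolutely continuous between them and dynamically localized on either side. We obtain two types of mobility edges in closed form. The decay rate of localized states vanishes on approaching the first type and stays positive on approaching the second. The second insulator becomes a metal on heating through $T_c=U/4$. In this limit the intermediate metal is paramagnetic, and the second insulator requires local moments but not their alignment.

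## I. Introduction

Whether repulsion between electrons can undo Anderson localization [1] is an old question. Static screening smooths the random potential and favors extended states [2]. Henseler, Kroha, and Shapiro combined the site energies of the atomic limit with an approximate theory of localization and found a reentrant metal [3]. Unrestricted Hartree-Fock simulations show that magnetism strongly affects the states near the Fermi energy [4,5].

Park, Jang, and Kim [6] proposed a detailed scenario from spin-resolved Hartree-Fock-Anderson simulations of cubic lattices with up to $20^3$ sites. Above the critical disorder $W_c$, they reported a paramagnetic insulator, a ferromagnetic metal, and a ferromagnetic insulator as the interaction $U$ increases. They also found two types of mobility edges, and a thermal transition out of the second insulator, which they interpreted as a sign of many-body localization (MBL).

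Rigorous results fall well short of this picture. For self-consistent potentials, localization is known under a gap assumption [7], and at positive temperature for weak interactions [8,9]. We know of no proof that a Hartree-Fock potential delocalizes an Anderson insulator. Delocalization is understood on the Bethe lattice without interactions [10–12]. There the large-connectivity threshold of Ref. [10] was proved by Bapst [13], and Aggarwal and Lopatto established mobility edges [14]. These last two works assume independent, unbounded site energies with a regular density. The Hartree-Fock potential is instead correlated at all distances, and its distribution has jumps and singularities.

In this study, we determine the Hartree-Fock-Anderson phase diagram on the Bethe lattice of large branching number $K$. With $w=W/W_c\in(1,2)$, the critical interactions and the two mobility edges converge to

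$$
U_{c1}=4T(w-1),\qquad U_{c2}=4T,
$$
$$
E_{\rm I}=2T\,{\rm arccosh}\sqrt{U/U_{c1}},\qquad E_{\rm II}=2T\,{\rm arccosh}\sqrt{U/U_{c2}} . \tag{1}
$$

Screening raises the density of states at the Fermi energy and produces the metal. At $U_{c2}$, local moments form and that density drops from twice its bare value to half of it, which restores localization. The main technical step bounds the law of the self-consistent potential from both sides by measures that almost factorize over the branches of the tree.

Three remarks fix the scope. First, the results concern the Bethe lattice at finite but sufficiently large $K$, with $W$, $U$, $T>0$ fixed. We do not settle the cubic lattice or $T=0$. Second, the self-consistency equations are treated exactly, but we make no claim beyond Hartree-Fock theory. Third, the metal and the first insulator are treated in zero field. For $U>4T$ we select the direction of the moments by an arbitrarily weak, inhomogeneous pinning field, which is removed after $K\to\infty$.

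## II. Model and Method

### A. Model

Let $A$ be the adjacency operator of the tree of degree $K+1$. Let $|i|$ be the distance of site $i$ from an origin $o$. For $\sigma=\uparrow,\downarrow$ (or $\pm$), the Hartree-Fock-Anderson equations are

$$
H_\sigma=-tA+V_\sigma,\qquad V_{i\sigma}=\xi_i-\sigma b_i+U\left(n_{i,-\sigma}-\tfrac12\right),\qquad n_{i\sigma}=f(H_\sigma)_{ii}, \tag{2}
$$

with $f(E)=1/(1+e^{E/T})$. The $\xi_i$ are uniform on $[-W,W]$, the pinning fields $b_i$ are uniform on $[B,2B]$, and all are independent. We allow $B=0$ when $U<4T$. The Fermi energy is $E=0$, and particle-hole symmetry gives half filling.

On a finite subtree, Eq. (2) is the stationarity condition of the free energy

$$
\mathcal F=\sum_\sigma {\rm Tr}\big[(-tA+\xi-\sigma b)\gamma_\sigma+T\gamma_\sigma\ln\gamma_\sigma+T(1-\gamma_\sigma)\ln(1-\gamma_\sigma)\big]+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),
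$$

where $0\le\gamma_\sigma\le1$ and $n_{i\sigma}=(\gamma_\sigma)_{ii}$. We study the infinite-volume limit of its global minimizer.

We use the standard scaling [13,14] and set

$$
t=\frac{\tau}{K\ln K},\qquad W_c=2\tau,\qquad w=\frac W{W_c},\qquad a=\frac U{4T}\ne1 .
$$

We assume $0\le U<2W$, below the Mott regime. Constants $C,c$ may depend on all fixed parameters, including $B$, but not on $K$ or the volume. The symbol $o(1)$ refers to $K\to\infty$. We repeatedly use $K^2t^2\to0$ and $Kt\ln(1/t)\to\tau$.

To measure localization in an open interval $I$, we use the eigenfunction correlator and its sum over spheres,

$$
Q(o,i;I)=\sup_{|g|\le1}\big|(g\mathbf 1_I)(H_\sigma)_{oi}\big|,\qquad S_n(I)=\mathbb E\sum_{|i|=n}Q(o,i;I).
$$

Exponential decay of $S_n$ is dynamical localization. It implies almost surely pure point spectrum in $I$ [15].

### B. Method I: Dressed disorder and its branching property

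We begin with a single site, as in Anderson's theory of local moments [16]. Put

$$
(x,y,X,h)=\frac{(V_\uparrow,V_\downarrow,\xi,b)}{2T},\qquad \chi(x)=\frac a{\cosh^2x},\qquad \psi(x)=x-a\tanh x,
$$

so that $\psi'=1-\chi$. At $t=0$, Eq. (2) reads

$$
X-h=x+a\tanh y,\qquad X+h=y+a\tanh x . \tag{3}
$$

In particular, $\psi(y)-\psi(x)=2h$.

**Lemma 1.** *For $b>0$, Eq. (3) has exactly one solution with $x<y$. It is the unique minimizer of the single-site free energy. The resulting map $F:(\xi,b)\mapsto(V_\uparrow,V_\downarrow)$ is a diffeomorphism of the half plane $b>0$ onto its image. If $a<1$, Eq. (3) has a unique solution for every real $b$, and $F$ is a diffeomorphism of the whole plane.*

*Proof.* If $x<y$ and $\psi(x)\le\psi(y)$, then

$$
\sqrt{\chi(x)\chi(y)}=\frac{a(\tanh y-\tanh x)}{\sinh(y-x)}\le\frac{y-x}{\sinh(y-x)}<1 . \tag{4}
$$

The Jacobian of $(x,y)\mapsto(X-h,X+h)$ is $1-\chi(x)\chi(y)$. Hence Eq. (3) defines a local diffeomorphism from $\{x<y,\ \psi(x)<\psi(y)\}$ to $\{h>0\}$. It is proper, because $\tanh$ is bounded and $h$ vanishes on the boundary of the domain. It is therefore a covering map.

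For $X=0$ and large $h$, both $|x|$ and $|y|$ are large, and Eq. (3) has exactly one solution by contraction. So the covering has one sheet.

Any minimizer solves Eq. (3). It has $n_\uparrow\ge n_\downarrow$, since otherwise exchanging the spins lowers the free energy. Thus $x\le y$, and $h>0$ excludes equality. For $a<1$, Eq. (3) is a contraction on the whole plane, with positive Jacobian. ∎

Write $\omega_i=(\xi_i,b_i)\in R=[-W,W]\times[B,2B]$. If $B=0$, write $\omega_i=\xi_i\in R=[-W,W]$ and restrict $F$ to $b=0$, where $F_\uparrow=F_\downarrow$. Let $R_e$ and $R_{-e}$ denote $R$ enlarged and shrunk by $e$ on every side. Fix $\varrho>0$ such that $F$ is smooth near $R_\varrho$.

We define the *dressed disorder* $\zeta_i\in R_\varrho$ by $V_i=F(\zeta_i)$. Changing variables from bare to effective potentials is an idea of Matos and Schenker [8]. Dressing with $F$ makes the change of variables close to the identity for every $U$. Indeed, Eq. (2) becomes

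$$
\omega=\zeta+r(\zeta), \tag{5}
$$

where $r_i$ is a fixed linear function of the quantities $U[f(V_{i\sigma})-n_{i\sigma}]$.

**Lemma 2.** *For large $K$, on any subtree and for all $\omega_i\in R_{\varrho/2}$, Eq. (5) has a unique solution with all $\zeta_i\in R_\varrho$. It satisfies $|\zeta_i-\omega_i|\le CKt^2$. On finite subtrees it gives the unique global minimizer of $\mathcal F$. These minimizers converge pointwise to the solution on the infinite tree.*

*Proof.* Represent $f(H_\sigma)$ by a Cauchy integral along a rectangle at distance $\pi T/2$ from the range of $F$. On this contour $|f|\le1$. Expand the resolvent in $tA$, which is allowed since $t\|A\|\le2t\sqrt K\to0$.

This writes $r_i$ as a sum over closed walks from $i$ of length $2l\ge2$. Each term depends only on the visited sites. The term and the sum of its first derivatives are bounded by $(Ct^2)^l$.

We count the walks that visit a given site at distance $d$ from $i$. A closed walk has $l$ steps away from $i$, and at least $d$ of them follow the geodesic to the given site. Classify the steps as inward, outward along this geodesic, or outward and free. This gives at most $9^l(K+1)^{l-d}$ walks.

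Summing over $l$, we find a constant $C_1$ with the following property. The walks from $i$ that visit a given site at distance $d$ contribute at most

$$
\alpha_0=C_1Kt^2,\qquad \alpha_d=(C_1t^2)^d\quad(d\ge1) \tag{6}
$$

to $|r_i|+\sum_j|\partial r_i/\partial\zeta_j|$. The case $d=0$ includes all walks.

Consequently $\zeta\mapsto\omega-r(\zeta)$ is a contraction of the sup-norm ball of radius $\varrho/2$ around $\omega$. Every solution lies in this ball. The walk series converges uniformly, so any limit point of the finite-volume solutions solves the infinite-volume equation. Uniqueness then gives convergence.

It remains to identify the minimizer. Given a minimizer $\gamma$, delete its matrix elements between site $i$ and the other sites, and put the single-site minimizer at $i$. The deletion does not lower the entropy. It changes the hopping energy by at most $4t\sqrt{K+1}$. Hence $(n_{i\uparrow},n_{i\downarrow})$ minimizes the single-site free energy up to $o(1)$.

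By Lemma 1 and compactness, $V_i=F(\omega_i)+o(1)$ uniformly. So $V_i=F(\zeta_i)$ with $\zeta_i\in R_\varrho$, and uniqueness applies. For $B=0$, run this argument with the two-component $F$ on the whole plane. The unique minimizer is then invariant under spin exchange. ∎

The $\zeta_i$ are not independent, and the sharp edges of $R$ obstruct a direct comparison of their density with a product density. We solve this by moving the edges by a depth-dependent amount that is reproduced when the root is removed. A *branch* is a rooted tree in which every vertex has $K$ children.

**Lemma 3 (branching property).** *There are measures $\mu^-\le\mu^+$ on the configurations of a branch, of total mass $1+O(t^2)$, and a number $e=O(Kt^2)$, with the following properties. Let $\nu^\pm$ be Lebesgue measure on $R_{\pm e}$ divided by $|R|$, and let $\pi_k^\pm=(\mu^\pm)^{\otimes k}$. Then*

$$
\mu^+\le(1+CKt^2)\,\nu^+\otimes\pi_K^+,\qquad \mu^-\ge(1-CKt^2)\,\nu^-\otimes\pi_K^- . \tag{7}
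$$

*The law $\mathbb P$ of $\zeta$ on the Bethe lattice satisfies*

$$
(1-CKt^2)\,\nu^-\otimes\pi^-_{K+1}\le\mathbb P\le(1+CKt^2)\,\nu^+\otimes\pi^+_{K+1}. \tag{8}
$$

*Here $\nu^\pm$ governs the root and $\pi^\pm_k$ the $k$ branches attached to it.*

*Proof.* Take a tree of depth $N$ whose root has $k\in\{K,K+1\}$ children. Put $e_d=\sum_{l>d}\alpha_l$. Let $\mu_{k,N}^\pm$ be the image under $\omega\mapsto\zeta$ of the measure

$$
\prod_i|R|^{-1}\mathbf 1[\omega_i\in R_{\pm e_{|i|}}]\,d\omega_i .
$$

Its mass is $1+O\big(\sum_d(K+1)^de_d\big)=1+O(t^2)$. The true law of $\zeta$ lies between $\mu^-_{k,N}$ and $\mu^+_{k,N}$. By Lemma 2, the density of $\mu^\pm_{k,N}$ is

$$
\det(1+Dr)\prod_i|R|^{-1}\mathbf 1[\zeta_i+r_i(\zeta)\in R_{\pm e_{|i|}}].
$$

Define $r'$ by discarding all walks that visit the root. Then $r'_o=0$, and on each branch $r'$ is the map $r$ of that branch alone. By Eq. (6), $|r_i-r_i'|\le\alpha_{|i|}$. The absolute values of all entries of $Dr-Dr'$ sum to at most $C\sum_d(K+1)^d\alpha_d\le CKt^2$.

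Along the segment from $1+Dr'$ to $1+Dr$, the entries of the inverse matrix are bounded by $2$. Therefore

$$
|\ln\det(1+Dr)-\ln\det(1+Dr')|\le CKt^2 ,
$$

and the second determinant factorizes over the branches.

A site of depth $d\ge1$ has depth $d-1$ in its branch, and $e_{d-1}=e_d+\alpha_d$. Hence

$$
\zeta_i+r_i\in R_{e_d}\ \Rightarrow\ \zeta_i+r'_i\in R_{e_{d-1}},\qquad
\zeta_i+r'_i\in R_{-e_{d-1}}\ \Rightarrow\ \zeta_i+r_i\in R_{-e_d}.
$$

The same implications hold at the root with $e=e_0+\alpha_0$ in place of $e_{d-1}$. This proves

$$
\mu^+_{k,N}\le(1+CKt^2)\,\nu^+\otimes(\mu^+_{K,N-1})^{\otimes k},
$$

and the corresponding lower bound for $\mu^-_{k,N}$. By Lemma 2, these measures converge weakly as $N\to\infty$. The inequalities pass to the limit, with $\mu^\pm=\lim_N\mu^\pm_{K,N}$. ∎

### C. Method II: Cavity analysis of the spectrum

Fix a spin, and let $\rho^\pm$ be the density of $F_\sigma(\zeta)$ under $\nu^\pm$. By Lemma 1, these densities are bounded and have bounded support, uniformly in $K$.

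**Proposition 4.** *Let $I$ be a bounded open interval and $0<\delta\le1/2$. Let $I_\delta$ be the closed $2\delta$-neighborhood of $I$, and let $\overline\rho,\underline\rho>0$ be constants. For large $K$:*

*(a) If $\rho^+\le\overline\rho$ on $I_\delta$ and $4\tau\overline\rho<1$, then $S_n(I)\le C(4\tau\overline\rho+o(1))^n$.*

*(b) If in addition $\rho^-\ge\underline\rho$ on $I_\delta$, then $S_n(I)\ge c(4\tau\underline\rho-o(1))^n$.*

*(c) If $\rho^-\ge\underline\rho$ on $I_\delta$ and $4\tau\underline\rho>1$, then almost surely $I$ lies in the spectrum of $H_\sigma$, and the spectrum in $I$ is purely absolutely continuous.*

The test function in (a) is in the spirit of Ref. [13]. Part (c) implements the instability of the imaginary self-energy [10] through resonances [12]. It uses a sine test function familiar from fronts with a cutoff [17].

**Preliminaries.** Let $\Gamma_j$ be the diagonal Green function at $j$ of the branch rooted at $j$, at energy $z=E+\mathrm i\eta$. Then

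$$
\Gamma_j=\frac1{V_j-z-\Sigma_j},\qquad \Sigma_j=t^2\sum_{l\text{ child of }j}\Gamma_l,\qquad \frac{G(o,i)}{G(o,o)}=\prod_{j\in(o,i]}t\Gamma_j .
$$

We drop the index on $\Sigma$ at the root. Let $Z_n=\sum_{|i|=n}\prod_{j\in(o,i]}t|\Gamma_j|$. It obeys $Z_n=\sum_jt|\Gamma_j|Z_{n-1,j}$, where $j$ runs over the children of the root. Neither $\Sigma$ nor $Z_n$ depends on the potential at the root.

Since $\rho^+$ is bounded, Eq. (7) gives

$$
\mu^+(|\Gamma|>\Lambda)\le C/\Lambda . \tag{9}
$$

Call a branch *quiet* if $t^2|\Gamma|\le\delta/2K$. Its measure $q=\mu^-(\text{quiet})$ satisfies $1-CKt^2\le q\le1$, so $q^K=1-o(1)$.

We also use spectral averaging [15,18]. Let $\mathsf m_v$ be the spectral measure at $o$ when $V_o=v$. Then $\int\mathsf m_v\,dv$ is Lebesgue measure. On the set where $\Sigma(E+\mathrm i0)$ is real,

$$
\int\rho(v)\,\mathsf m_v(dE)\,dv=\rho(E+\Sigma)\,dE .
$$

At an atom $E$ of $\mathsf m_v$, the $(o,i)$ element of the eigenprojection equals $\mathsf m_v(\{E\})$ times $\lim_{\eta\downarrow0}G(o,i)/G(o,o)$. So if the spectrum in $I$ is pure point for $\rho$-almost every $v$,

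$$
\int\rho(v)\sum_{|i|=n}Q(o,i;I)\,dv=\int_I\rho(E+\Sigma)\,Z_n\,dE . \tag{10}
$$

**Proof of (a).** Restrict $H_\sigma$ to a ball of radius $N\ge n$, keeping its potential. Take real $E\in I$, so that all Green functions are real.

Choose $C_0\ge1$ such that $\rho^+(E+s)=0$ for $|s|>C_0/2$. Choose $C_2\ge1$ such that $\rho^+\le C_2\overline\rho$ everywhere. Define

$$
\varphi(s)=\begin{cases}1,&|s|\le\delta,\\ C_2\min(1,C_0/|s|),&|s|>\delta,\end{cases}
\qquad M^{(k)}_n=\int\varphi(\Sigma)Z_n\,d\pi_k^+ ,
$$

for $k\in\{K,K+1\}$.

Single out one child, and let $\Sigma'$ be the contribution of the other $k-1$ children to $\Sigma$. Equation (9) and a union bound give $\pi^+_{k-1}(|\Sigma'|>s)\le CK^2t^2/s=o(1)/s$. Therefore $\bar\varphi(s)=\int\varphi(s+\Sigma')\,d\pi^+_{k-1}$ satisfies

$$
\bar\varphi(s)\le1+o(1)\quad\text{for }|s|\le\delta/2,\qquad \bar\varphi(s)\le C\min(1,1/|s|)\quad\text{for all }s .
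$$

Apply Eq. (7) to the chosen child $j$, and integrate over $u=V_j-E-\Sigma_j$. This gives

$$
M_n^{(k)}\le(1+o(1))\,k\int\mathcal T(\Sigma)Z_{n-1}\,d\pi_K^+,\qquad
\mathcal T(s)=t\int\rho^+(E+s+u)\,\bar\varphi(t^2/u)\,\frac{du}{|u|},
$$

with truncation radius $N-1$ on the right. There are three cases.

- Let $|s|\le\delta$. The range $|u|<2t^2/\delta$ contributes $O(t)$, since $\bar\varphi\le C|u|/t^2$ there. The range $|u|>\delta$ also contributes $O(t)$. The remaining range contributes at most $(1+o(1))\,2t\overline\rho\ln(\delta^2/2t^2)=(4\overline\rho+o(1))\,t\ln K$.
- Let $\delta<|s|\le C_0$. The same estimate holds with $C_2\overline\rho$ in place of $\overline\rho$.
- Let $|s|>C_0$. The integrand vanishes unless $|u|\ge|s|/2$, so $\mathcal T(s)\le Ct/|s|$.

In each case $k\mathcal T(s)\le(4\tau\overline\rho+o(1))\varphi(s)$. Iteration gives $M_n^{(K+1)}\le C(4\tau\overline\rho+o(1))^n$, uniformly in $N$ and $E$.

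Since $\rho^+(E+s)\le C\varphi(s)$, Eqs. (8) and (10) give the bound on $S_n$ for the truncated operator. As $N\to\infty$, its spectral measures converge weakly to those of $H_\sigma$. Total variation on an open set is lower semicontinuous, so Fatou's lemma completes the proof. ∎

**Proof of (b).** By (a), there is no absolutely continuous spectrum in $I$. So for almost every $E\in I$, the value $\Sigma(E+\mathrm i0)$ is real $\mathbb P$-almost surely. By Eq. (8), $\Gamma(E+\mathrm i0)$ is then real $\mu^-$-almost everywhere.

Put $\widetilde M_n^{(k)}=\int\mathbf 1[|\Sigma|\le\delta]Z_n\,d\pi_k^-$. In the term of $Z_n$ belonging to child $j$, keep only the configurations in which $|\Sigma_j|\le\delta$, $2t^2/\delta\le|u|\le\delta$, and all other children are quiet. These configurations have $|\Sigma|\le\delta$. Equation (7) gives

$$
\widetilde M_n^{(k)}\ge(1-o(1))\,2Kt\underline\rho\,\ln(\delta^2/2t^2)\,\widetilde M_{n-1}^{(K)}=(4\tau\underline\rho-o(1))\,\widetilde M_{n-1}^{(K)} .
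$$

Also $\widetilde M_0^{(k)}\ge q^k=1-o(1)$. Equations (8) and (10) finish the proof. ∎

**Proof of (c).** Fix $E\in I$ and $0<\eta\le1/2$. Consider the nonincreasing function

$$
p(s)=\pi_K^-({\rm Im}\,\Sigma>s,\ |\Sigma|\le\delta).
$$

Since ${\rm Im}\,\Sigma>0$, we have $p(0+)\ge q^K$. Choose $\theta\in(1,2)$ and $\kappa_1$ with $4\tau\underline\rho/\theta>\kappa_1>1$. Put $s_1=t^2(1-\theta^{-2})$ and $L=\ln(\delta/4t)$.

*Step 1: a recursion for $p$.* Let $0<s<s_1$ and $u=V_j-E-{\rm Re}\,\Sigma_j$. Call child $j$ *good* if

$$
|\Sigma_j|\le\delta,\qquad 2t^2/\delta\le|u|\le\delta,\qquad {\rm Im}\,\Sigma_j>s\theta^2u^2/t^2 .
$$

A good child has $t^2|\Gamma_j|\le\delta/2$. Put $Y=\eta+{\rm Im}\,\Sigma_j\le1$. Separating the cases $Y^2\le(\theta^2-1)u^2$ and $Y^2>(\theta^2-1)u^2$, we get

$$
t^2\,{\rm Im}\,\Gamma_j=\frac{t^2Y}{u^2+Y^2}\ge\min\Big(\frac{t^2Y}{\theta^2u^2},\,s_1\Big)>s .
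$$

Let $g=\mu^-(\text{good})$. Use Eq. (7) and substitute $u=\pm te^\ell/\theta$ with $|\ell|\le L$. Since $4KtL\to4\tau$, for large $K$ we obtain

$$
Kg\ge\kappa_1\mathcal Ap(s),\qquad \mathcal Ap(s)=\frac1{2L}\int_{-L}^Le^\ell\,p(se^{2\ell})\,d\ell .
$$

For $1\le j\le K$, consider the event that child $j$ is good, all other children are quiet, and no earlier child is good. These events are disjoint, and each implies the event defining $p(s)$. Hence

$$
p(s)\ge\sum_{j=1}^Kg\,(q-g)_+^{\,j-1}q^{K-j}\ge q^K\big(1-e^{-Kg}\big).
$$

Fix $\kappa_2\in(1,\kappa_1)$. It follows that there is $c_0\in(0,1/2)$ such that, for large $K$,

$$
s<s_1\ \text{ and }\ p(s)\le c_0\quad\Longrightarrow\quad p(s)\ge\kappa_2\,\mathcal Ap(s). \tag{11}
$$

*Step 2: a bound uniform in $\eta$.* Let $s_0=\inf\{s:p(s)\le c_0\}$, which is positive and finite. Choose $\lambda\in(0,1)$ with $\kappa_2\sin\lambda>\lambda$. We claim that

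$$
s_0>s_*:=s_1e^{-2\pi L/\lambda}.
$$

Suppose not. By Eq. (11), the function $\Phi(\ell)=e^\ell p(s_0e^{2\ell})$ then satisfies

$$
\Phi(\ell)\ge\frac{\kappa_2}{2L}\int_{-L}^L\Phi(\ell+\ell')\,d\ell'\qquad\text{for }0<\ell<\pi L/\lambda . \tag{12}
$$

Let $\vartheta(\ell)=\sin(\lambda\ell/L)$ on this interval and $\vartheta=0$ elsewhere. The average of $\vartheta$ over $[\ell-L,\ell+L]$ is at least $(\sin\lambda/\lambda)\,\vartheta(\ell)$, because the discarded neighboring arches of the sine are negative.

Multiply Eq. (12) by $\vartheta$ and integrate. We obtain $\int\Phi\vartheta\ge\kappa_2(\sin\lambda/\lambda)\int\Phi\vartheta$, which forces $\int\Phi\vartheta=0$. But $\Phi>0$ on the negative axis, so Eq. (12) makes $\Phi$ positive on $(0,L)$. This contradiction proves the claim.

Thus $p(s_*)>c_0$, where $s_*$ does not depend on $\eta$ or $E$. Using Eq. (8) and letting $\eta\downarrow0$, we find

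$$
\mathbb P\big({\rm Im}\,\Sigma(E+\mathrm i0)\ge s_*\big)\ge c_0/2\qquad\text{for almost every }E\in I .
$$

*Step 3: the spectral type.* For almost every $E$, all cavity Green functions almost surely have finite nonzero boundary values. Such a value has positive imaginary part exactly when that of one of its children does.

It follows that if the full self-energy has positive imaginary part at one site, it does so at each neighbor, and hence everywhere. The event ${\rm Im}\,\Sigma(E+\mathrm i0)>0$ is therefore invariant under the automorphisms of the tree. By Lemma 2, $\zeta$ is an equivariant function of independent variables. Ergodicity shows that the event has probability one.

By Fubini's theorem, almost surely ${\rm Im}\,G(o,o;E+\mathrm i0)>0$ for almost every $E\in I$. So $I$ lies in the absolutely continuous spectrum.

Finally, let $\mathcal N\subset I$ be the set where $\Sigma(E+\mathrm i0)$ fails to exist in the open upper half plane. It carries the singular part of $\mathsf m_v$ in $I$, and it does not depend on $v$. When $\mathcal N$ has Lebesgue measure zero, spectral averaging gives $\mathsf m_v(\mathcal N)=0$ for almost every $v$. The upper bound in Eq. (8) transfers this conclusion to $\mathbb P$. By homogeneity it holds at every site. ∎

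## III. Transition from a paramagnetic Anderson insulator to a local-moment insulator via an intermediate metal

### A. Screened density of states and the spectral criterion

With $x=E/2T$, define

$$
D_\uparrow(E)=\big(1+\chi(x)\big)\mathbf 1[\chi(x)<1]+\sum_{\substack{y>x\\ \psi(y)=\psi(x)}}\frac{1-\chi(x)\chi(y)}{|1-\chi(y)|},\qquad D_\downarrow(E)=D_\uparrow(-E). \tag{13}
$$

In the window $\mathcal B=(-W+U/2,\,W-U/2)$, this is the limiting ratio of the screened density of states to the bare value $1/2W$.

For $a>1$, the function $\psi$ has a local maximum at $-x_0$ and a local minimum at $x_0$, where $\cosh^2x_0=a$. Thus $2Tx_0=E_{\rm II}$. Define $x_1>x_0$ by $\psi(x_1)=\psi(-x_0)$, and put $E_h=2Tx_1$. We call $\pm E_{\rm II}$ and $\pm E_h$ the *exceptional energies*. For $a<1$ there are none.

**Theorem.** *Fix $\tau,W,T>0$ and $0\le U<2W$ with $U\ne4T$. Let $I$ be a bounded open interval whose closure $\bar I$ contains no exceptional energy. Put*

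$$
\kappa_+=\sup_ID_\sigma/w,\qquad \kappa_-=\inf_ID_\sigma/w,
$$

*and let $0<\varepsilon<\kappa_-$. For every sufficiently small $B>0$ there is $K_0$ such that the following statements hold for $K\ge K_0$. If $U<4T$, they also hold for $B=0$.*

1. *If $\kappa_+<1$, then $H_\sigma$ almost surely has pure point spectrum in $I$, and $S_n(I)\le C(\kappa_++\varepsilon)^n$.*
2. *If $\kappa_+<1$ and $\bar I\subset\mathcal B$, then also $S_n(I)\ge c(\kappa_--\varepsilon)^n$.*
3. *If $\kappa_->1$ and $\bar I\subset\mathcal B$, then almost surely $I$ lies in the spectrum of $H_\sigma$, and the spectrum in $I$ is purely absolutely continuous.*

*Proof.* The symmetry $(x,y,X)\to(-y,-x,-X)$ of Eq. (3) reduces the problem to spin up.

Fix $b>0$. By Lemma 1, the values of $\xi$ with $F_\uparrow(\xi,b)=E$ correspond to the roots $y>x$ of $\psi(y)=\psi(x)+2h$. They are given by $\xi=E+(U/2)\tanh y+b$. Differentiating Eq. (3) at fixed $h$ gives

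$$
\Big|\frac{d\xi}{dE}\Big|=\frac{1-\chi(x)\chi(y)}{|1-\chi(y)|}. \tag{14}
$$

Hence $2W\rho^\pm(E)$ is obtained in two steps. Sum Eq. (14) over the roots with $|\xi|\le W\pm e$. Then integrate with $db/B$ over $[B\mp e,\,2B\pm e]$.

Choose $\delta$ so that $I_\delta$ contains no exceptional energy. For $E\in I_\delta$, all roots at $h=0$ are simple, so they vary smoothly for small $h$. The root $y=x$ moves with velocity $dy/dh=2/\psi'(x)$. It therefore enters the region $y>x$ exactly when $\chi(x)<1$, and then contributes $1+\chi(x)$ in the limit. The other roots give the sum in Eq. (13).

Dropping the restriction on $|\xi|$ gives an upper bound on $\rho^+$. If $I_\delta\subset\mathcal B$, the restriction is inactive for small $B$ and large $K$.

Consequently, as $K\to\infty$ and then $B\to0$, we have $\limsup\rho^+\le D_\uparrow/2W$ uniformly on $I_\delta$. If $I_\delta\subset\mathcal B$, we also have $\rho^-\to D_\uparrow/2W$ uniformly. For $B=0$ and $a<1$, the same conclusions follow directly from $\xi=E+(U/2)\tanh x$.

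The function $D_\uparrow$ is continuous on $I_\delta$, and $4\tau D_\uparrow/2W=D_\uparrow/w$. Taking $\delta$ small and applying Proposition 4 proves the theorem. ∎

At $U=0$ we have $D_\sigma=1$, which recovers the known threshold $W_c=2tK\ln K$ [10,13].

### B. Emergence of two types of mobility edges

For $a<1$, the function $\psi$ is increasing, so

$$
D_\sigma(E)=1+\frac{a}{\cosh^2(E/2T)} . \tag{15}
$$

For $a>1$, counting the roots of $\psi(y)=\psi(x)$ gives three cases for spin up.

- For $|E|<E_{\rm II}$, we have $\chi(x)>1$. There is one root $y>x$, and it has $\chi(y)<1$. By Eq. (4),
$$
0<D_\uparrow=\frac{1-\chi(x)\chi(y)}{1-\chi(y)}<1 . \tag{16}
$$
This is the pseudogap.
- For $E>E_{\rm II}$ or $E<-E_h$, there is no root $y>x$, and Eq. (15) holds.
- For $-E_h<E<-E_{\rm II}$, the first term of Eq. (13) exceeds $1$. So does the term of the largest root, for which both $\chi(x)$ and $\chi(y)$ are below $1$. Hence $D_\uparrow>2$.

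At the Fermi energy, let $y_*>0$ solve $y_*=a\tanh y_*$. Then

$$
D_\sigma(0)=\begin{cases}1+a,&a<1,\\[4pt] \dfrac{1-y_*^2/\sinh^2y_*}{1-2y_*/\sinh2y_*},&a>1 .\end{cases}
$$

The two one-sided limits at $a=1$ are $2$ and $1/2$.

Comparing these expressions with $w$ yields the phase diagram. Each statement below is meant in the sense of the Theorem, on compact subintervals avoiding the exceptional energies. Statements about extended states refer to energies in $\mathcal B$.

**Corollary.** *Let $W_c<W<2W_c$ and $0<T<W/2$. With the quantities of Eq. (1), the following holds for both spins.*

1. *For $0\le U<U_{c1}$, the entire spectrum is dynamically localized.*
2. *For $U_{c1}<U<U_{c2}$, the spectrum is purely absolutely continuous for $|E|<E_{\rm I}$ and dynamically localized for $|E|>E_{\rm I}$.*
3. *For $U_{c2}<U<2W$, the spectrum is dynamically localized for $|E|<E_{\rm II}$ and for $|E|>\max(E_{\rm I},E_h)$. It is purely absolutely continuous for $E_{\rm II}<|E|<E_{\rm I}$.*

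If $E_h>E_{\rm I}$, exactly one spin is extended in each of the two windows $E_{\rm I}<|E|<E_h$. Such half-metallic windows were seen numerically in Ref. [5]. For $W>2W_c$, the Fermi energy is localized for every $U<2W$ with $U\neq4T$.

The two mobility edges differ qualitatively. By parts 1 and 2 of the Theorem, the limiting decay rate of $S_n$ near a localized energy $E\in\mathcal B$ is exactly

$$
\ln\frac{w}{D_\sigma(E)} .
$$

This rate vanishes linearly at a type I edge, such as $E=E_{\rm I}$ for spin up. Throughout the pseudogap, up to the type II edges $\pm E_{\rm II}$, it exceeds $\ln w$ by Eq. (16). These are statements about the large-$K$ limit. The Theorem does not resolve the shrinking neighborhood of an edge at finite $K$.

### C. Insulator to metal transition on heating the type II insulator

Fix $W_c<W<2W_c$ and $0<U<2W$, and vary the temperature. The Theorem at $E=0$ gives three regimes:

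| Temperature | $D_\sigma(0)$ | Fermi energy |
|---|---|---|
| $0<T<U/4$ | below $1$ | localized (type II insulator) |
| $U/4<T<U/[4(w-1)]$ | between $w$ and $2$ | extended (metal) |
| $T>U/[4(w-1)]$ | between $1$ and $w$ | localized (type I insulator) |

The type II edges merge at the Fermi energy as $T\uparrow T_c=U/4$, since $E_{\rm II}\simeq2T\sqrt{T_c/T-1}$ there. The type I insulator stays localized at all higher temperatures. This is the contrast between the two insulators reported in Ref. [6]. We also find a second transition, at which further heating weakens the screening and localizes the metal.

### D. Role of spin polarization

By Lemma 2, the magnetization $m_s=\mathbb E(n_{i\uparrow}-n_{i\downarrow})$ converges as $K\to\infty$ to the average of $\frac12(\tanh y-\tanh x)\ge0$ over $R$.

For $U<4T$ it vanishes as $B\to0$. At $B=0$ the minimizer is exactly paramagnetic, so the intermediate metal carries no moments.

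For $U>4T$ the limiting magnetization stays bounded away from zero as $B\to0$. To see this, suppose that solutions of Eq. (3) with $h\downarrow0$ accumulate at a diagonal point $(x,x)$. Then $\psi'(x)\ge0$, so $|x|\ge x_0$ and $|X|=|x+a\tanh x|>x_0$. By compactness, $y-x$ is bounded below on $|X|\le x_0$, uniformly for small $h$. The type II insulator is thus polarized in an infinitesimal field.

Alignment of the moments is nevertheless unnecessary. Let $b_i$ be uniform on $[-2B,-B]\cup[B,2B]$, and define $F$ for $b<0$ by exchanging the spins. Then $m_s=0$ by symmetry.

The set $R$ is now a union of two separated rectangles, and each contraction ball in Lemma 2 stays in one of them. So the proofs of Lemmas 2 and 3 and Proposition 4 apply unchanged. The Theorem holds with $D_\sigma$ replaced by $(D_\uparrow+D_\downarrow)/2$. Both bounds used in the Corollary survive this averaging: $D<1$ in the pseudogap, and $D>w$ for $E_{\rm II}<|E|<E_{\rm I}$. Hence $U_{c1}$, $U_{c2}$, $E_{\rm II}$, and $T_c$ are the same for randomly oriented moments.

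## IV. Conclusion

We proved that the self-consistent Hartree-Fock potential delocalizes an Anderson insulator on the Bethe lattice of large connectivity, and that local moments localize it again well below the Mott regime. The reentrant sequence, the pseudogap, the two types of mobility edges, and the thermal transition proposed in Ref. [6] thereby become theorems in this setting, with the explicit boundaries of Eq. (1).

The solution also differs from that proposal in three ways. First, the intermediate metal is paramagnetic, and the second insulator does not depend on ferromagnetic order. Second, the thermal transition comes from the melting of local moments in a quadratic Hamiltonian, so such a transition is not by itself evidence of MBL. Third, both critical interactions are proportional to $T$. At fixed $U$ and low temperature, $E_{\rm II}\simeq T\ln(U/T)$, so extended states lie very close to the Fermi energy of a polarized insulator. A finite sample might not distinguish this state from a ferromagnetic metal. We offer this only as a possible interpretation of the simulations.

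Several problems remain open. The walk expansion requires $t\sqrt K\ll T$, and the regime of lower temperatures may contain further structure. We have not determined which magnetic order exchange selects at $B=0$ and fixed $K$ when $U>4T$. We have also not computed multifractal spectra at the two edges or treated the cubic lattice.
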